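\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\rib}{\mathcal{R}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
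\theoremstyle{definition}
\newtheorem{Df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Kontsevich integral and $R$-matrices]{The Kontsevich integral and $R$-matrices\\ for arbitrary Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module over a Lie superalgebra with an invariant 2-tensor gives link invariants by way of the Kontsevich integral. Le and Murakami identified these with quantum group invariants for semisimple Lie algebras, and Geer did so for the Lie superalgebras of type A-G. We treat all finite dimensional Lie superalgebras. The invariants of links and (1,1)-tangles are always equal to those of a Drinfeld-Jimbo quantum supergroup acting on a superspace of the same dimension. On general tangles the two constructions agree after passing to an associated graded, and we give an example in which no $R$-matrix gives exact agreement. It follows that the invariants are Laurent polynomials with integer coefficients in finitely many exponentials. It also follows that the link invariant of every solution $R\equiv 1 \bmod h$ of the Yang-Baxter equation is a specialization of a Drinfeld-Jimbo link polynomial.
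\end{abstract}

\maketitle

\section{Introduction}

Two kinds of structure on a finite dimensional superspace $V$ lead to $\C[[h]]$-valued invariants of framed links:
\begin{enumerate}
\item an $R$-matrix on $V[[h]]$ gives a Reshetikhin-Turaev invariant \cite{RT}, written $Q_{\g,V}$ when $R$ comes from the Drinfeld-Jimbo quantization of $\g$;
\item an action of a Lie superalgebra $\g$ with an invariant supersymmetric tensor $t\in\g\otimes\g$ gives a weight system $W_{\g,V}$ \cite{BN,V}, which can be composed with the Kontsevich integral $Z$.
\end{enumerate}
The equality $Q_{\g,V}=W_{\g,V}\circ Z$ was proved by Le and Murakami \cite{LM} for semisimple Lie algebras. Geer \cite[Theorem 5.2]{G2} proved it, together with its analogue for (1,1)-tangles, for the Lie superalgebras of type A-G. The comparison has since been carried over to all Cartan matrices of these superalgebras \cite{G3}, to re-normalized invariants \cite{G4} and, for braids, to certain affine Lie superalgebras \cite{EnG}.

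All of this work starts from a classical $r$-matrix for $\g$, and so does the conditional theorem \cite[Theorem 5.6]{G2}. Construction (2) needs no such thing. It applies to Hamiltonian and Poisson superalgebras, to truncated current algebras, and to an unclassified multitude of solvable and mixed examples. Our main result, Theorem \ref{T:main}, covers all of them. For every finite dimensional $\g$, every $t$ and every finite dimensional $V$ we show that
\begin{equation}\label{E:intro}
W_{\g,V}\circ Z=Q_{\s,V^\flat}.
\end{equation}
Here $\s$ is a direct sum of an abelian Lie algebra, Lie superalgebras of type A-G and copies of $\gl(n|n)$, and $V^\flat$ is a semisimple $\s$-module with the same even and odd dimensions as $V$. The equality is exact and holds for links with any number of components. So does its analogue for (1,1)-tangles. Both come from a statement about all tangles: $V^\flat$ is the associated graded of a filtration of $V$, and the associated graded of the Kontsevich functor of $V$ is the Reshetikhin-Turaev functor of $V^\flat$.

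The proof moves the operator by which $t$ acts on $V\otimes V$ to a closed orbit of the general linear group. Closed orbits were used in the study of weight systems by Schrijver \cite{S1}. He also showed \cite{S2} that on closed chord diagrams every representation of a metrized Lie algebra can be replaced by a faithful completely reducible one. Combined with \cite{LM}, this gives the case of ordinary Lie algebras and closed links. For superalgebras a faithful simple module does not force the even part to be reductive, as the Hamiltonian superalgebras show. We get reductivity from Matsushima's criterion instead. Vogel \cite{Vo} studied a different question, namely which diagrams are detected by weight systems of Lie superalgebras.

We give three applications of \eqref{E:intro}. First, the values of $W_{\g,V}\circ Z$ are Laurent polynomials over $\Z$ in finitely many exponentials $e^{\gamma h/2}$, so these series converge for all complex $h$ (Corollary \ref{C:int}). Integrality is known for simple Lie algebras \cite{Le}, and link polynomials for typical modules of type I are constructed in \cite{GP}. Second, on closed links no Lie superalgebra gives more than the reductive Lie algebras and $\osp(1|2n)$ do (Corollary \ref{C:closed}). Third, using the dequantization theorem of Enriquez and Etingof \cite{EE}, we describe the link invariants of all $R$-matrices congruent to $1$ modulo $h$: they are specializations of the polynomials $Q_{\s,V^\flat}$ (Theorem \ref{T:R}).

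One would like to have \eqref{E:intro} on all tangles, without the associated graded, if necessary by allowing an arbitrary $R$-matrix on the right. In \S\ref{S:example} we show that this is false.

\section{Preliminaries}

The ground field is $\C$, except in \S\ref{S:R}. Lie superalgebras and their modules are finite dimensional, and the sign rule is understood.

\subsection{Casimir pairs and four-term tensors}
A \emph{Casimir pair} $(\g,t)$ is a Lie superalgebra with an even, supersymmetric, invariant tensor $t\in\g\otimes\g$. The tensor may be degenerate. A \emph{metric} on $\g$ is a non-degenerate even supersymmetric invariant bilinear form. The tensor inverse to a metric makes $\g$ a Casimir pair.

A \emph{four-term tensor} on a superspace $V$ is an even supersymmetric element $\tau\in\gl(V)\otimes\gl(V)$ such that
\begin{equation}\label{E:4T}
[\tau_{12},\tau_{13}+\tau_{23}]=0 .
\end{equation}
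If $V$ is a module over a Casimir pair, the image $t_V$ of $t$ is a four-term tensor. The \emph{support} of $\tau$ is the smallest subspace $\fk\subset\gl(V)$ with $\tau\in\fk\otimes\fk$. The \emph{stabilizer} of $\tau$ is the Lie superalgebra
$$\fn=\{x\in\gl(V): [x\otimes1+1\otimes x,\tau]=0\}.$$

\begin{lemma}\label{L:support}
The support $\fk$ is an ideal of $\fn$, and $\tau$ is the inverse of a metric on $\fk$.
\end{lemma}
\begin{proof}
Applying linear forms to the third factor of \eqref{E:4T} gives $\fk\subset\fn$. Projecting the equation defining $\fn$ to $(\gl(V)/\fk)\otimes\gl(V)$ gives $[\fn,\fk]\subset\fk$. By minimality of $\fk$, the invariant tensor $\tau\in\fk\otimes\fk$ is non-degenerate.
\end{proof}

\subsection{Tangles and the Kontsevich integral}\label{SS:Z}
Let $\rib$ be the category of framed oriented tangles. Its objects are sequences $\epsilon$ of signs, and $V^\epsilon$ is the corresponding tensor product of copies of $V$ and $V^*$. By a (1,1)-tangle we mean an endomorphism of $(+)$; it may have closed components.

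Let $Z=\sum Z_mh^m$ be the Kontsevich integral, normalized as a ribbon functor on $\rib$ (see \cite[\S5.1]{G2} or \cite[XX]{Kas}). On links and (1,1)-tangles it does not depend on the associator, and so has rational coefficients \cite{LM}.

If $D$ is a chord diagram on a tangle from $\epsilon$ to $\epsilon'$, placing a four-term tensor $\tau$ on each chord gives a map $G_\tau(D):V^\epsilon\to V^{\epsilon'}$. This map is a homogeneous polynomial in $\tau$, of degree the number of chords. It is equivariant under
$$GL(V):=GL(V_{\bar0})\times GL(V_{\bar1}).$$
Its value on diagrams on links is denoted by $W_\tau$. For $\tau=t_V$ we write $G_{\g,V}$ and $W_{\g,V}$. If every even $\g$-endomorphism of $V$ is a scalar, then $G_{\g,V}$ takes scalar values $\widehat W_{\g,V}$ on diagrams on (1,1)-tangles.

Let $F$ and $F'$ be functors on $\rib$ sending $\epsilon$ to $V^\epsilon[[h]]$. We call them \emph{conjugate} if there are automorphisms $j_\epsilon\equiv1\bmod h$, with $j_\emptyset=1$ and $j_{(+)}=1$, such that $F'(T)=j_{\epsilon'}F(T)j_\epsilon^{-1}$ for every $T:\epsilon\to\epsilon'$. Conjugate functors agree on links and on (1,1)-tangles.

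\subsection{Closed orbits}
We need two facts from invariant theory.

\begin{theorem}\label{T:GIT}
Let a reductive group $G$ act linearly on a finite dimensional vector space, and let $x$ be a vector.
\begin{enumerate}
\item {\rm\cite{Bi}} There is a homomorphism $\lambda:\C^\times\to G$ such that $\lim_{s\to0}\lambda(s)x$ exists and has a closed orbit.
\item {\rm\cite{Ma,Ri}} If the orbit of $x$ is closed, then the stabilizer of $x$ in $G$ is reductive.
\end{enumerate}
\end{theorem}

\section{Quantum group invariants arising from standard pairs}

In this section we define the right side of \eqref{E:intro}, compare it with the Kontsevich integral, and prove that its values are Laurent polynomials over $\Z$.

\subsection{Standard pairs}
Type A-G includes the simple Lie algebras and $D(2,1;\alpha)$. Each Lie superalgebra of type A-G has a metric which is unique up to a factor \cite{K}, and we fix one. On $\gl(n|n)$ we use the supertrace form.

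\begin{Df}
A Casimir pair $(\s,t)$ is \emph{standard} if
$$\s=\fa\oplus\s_1\oplus\dots\oplus\s_p,\qquad t=t_\fa+c_1t_1+\dots+c_pt_p ,$$
where $\fa$ is an abelian Lie algebra and $t_\fa$ is inverse to a metric on it, each $\s_k$ is either $\gl(n|n)$ with $n\geq1$ or of type A-G and different from $\psl(n|n)$, the tensor $t_k$ is inverse to the fixed metric of $\s_k$, and $c_k\in\C^\times$.
\end{Df}

Let $U_h(\s)$ be the tensor product of $U(\fa)[[h]]$, with $R$-matrix $e^{ht_\fa/2}$, and the Drinfeld-Jimbo superalgebras $U_{c_kh}(\s_k)$ for the distinguished Borel subalgebras \cite{KT,Y}. We recall the formulas that we need. Let $\h$ be the Cartan subalgebra of $\s$. The component $t_\h$ of $t$ defines a form $(\,,)$ on $\h^*$. Write $q^\gamma=e^{\gamma h/2}$, and for each simple root $\alpha_i$ let $K_i$ act on vectors of weight $\mu$ by $q^{(\alpha_i,\mu)}$. After rescaling $E_i$, the generators satisfy
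\begin{equation}\label{E:DJ}
[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})/h,\qquad \Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i .
\end{equation}
The $R$-matrix is $q^{t_\h}(1+\Theta)$, where $\Theta$ strictly raises weights in the first factor. The pivotal element acts on weight $\mu$ by $q^{\pm(2\rho,\mu)}$, where $2\rho$ lies in the root lattice. The twist acts on a module of highest weight $\lambda$ by $q^{(\lambda,\lambda+2\rho)}$.

\subsection{Comparison with the Kontsevich integral}
Let $A_{\s,t}$ be the quasi-Hopf superalgebra $U(\s)[[h]]$ with $R$-matrix $e^{ht/2}$ and the Drinfeld associator $\Phi$. The following theorem is due to Drinfeld for Lie algebras and to Geer in general; see \cite[\S10]{G1} and \cite[Theorem 1.1 and \S5]{G3}.

\begin{theorem}\label{T:Geer}
Let $\s\neq\psl(n|n)$ be of type A-G. There are a twist $J\equiv1\bmod h$ of $A_{\s,t}$ and an isomorphism of quasitriangular Hopf superalgebras $f:U_h(\s)\to(A_{\s,t})_J$ which is the identity on $\h$ and the identity modulo $h$.
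\end{theorem}

The case of $\gl(n|n)$ is set aside in \cite[\S6.1]{G2}, so we deduce it here.

\begin{lemma}\label{L:glnn}
The conclusion of Theorem \ref{T:Geer} holds for $\gl(n|n)$, and hence for every standard pair.
\end{lemma}
\begin{proof}
Let $\s=\fsl(n+1|n)$. Grade $\s$ and $U_h(\s)$ by the element $z\in\h$ with $\alpha_1(z)=1$ and $\alpha_i(z)=0$ for $i>1$. The degree zero part of $\s$ consists of the matrices $\diag(-\str x,x)$ with $x\in\gl(n|n)$. The metric restricts to $\str(xy)+\str(x)\str(y)$, which is the pullback of the supertrace form under the automorphism $x\mapsto x+\frac12\str(x)1$. In this way $U_h(\gl(n|n))$ is the subalgebra generated by $\h$ and the $E_i,F_i$ with $i>1$. Its $R$-matrix is the part of the $R$-matrix of $U_h(\s)$ which has degree zero in each factor.

Let $U$ be $U(\s)[[h]]$ or $U_h(\s)$. In the part of $U^{\otimes k}$ of total degree zero, let $I_k$ be the closed span of the products $ab$ with $\deg b=-\deg a>0$. This is a two-sided ideal. By the triangular decomposition, it is complementary to the $k$th tensor power of the corresponding algebra of $\gl(n|n)$. These ideals are respected by coproducts, permutations and insertions of $1$. They are also respected by $f$, because $f(z)=z$.

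The twist $J$ has total degree zero, since $z$ is primitive both before and after twisting. Modulo the ideals, $t$, $\Phi$ and $R$ become the corresponding elements for $\gl(n|n)$. So the reductions of $f$ and $J$ have the required properties.

For a standard pair, rescale $h$ in each factor and take tensor products. The abelian factor has $\Phi=J=1$.
\end{proof}

Through $f$, an $\s$-module $V$ gives a $U_h(\s)$-module $V[[h]]$ with the same weights. Let $F_{\s,V}$ be its Reshetikhin-Turaev functor, and let $Q_{\s,V}$ be the restriction of this functor to links.

\begin{prop}\label{P:standard}
For a standard pair $(\s,t)$ and an $\s$-module $V$, the functors $F_{\s,V}$ and $G_{\s,V}\circ Z$ are conjugate.
\end{prop}
\begin{proof}
This is the argument of \cite[Theorem 5.2]{G2}. The pair $(f,J)$ gives a braided equivalence of module categories which is the identity on underlying modules. The equivalence preserves the twists, because the square of a twist is determined by the braiding and the duality, and both twists are congruent to $1$ modulo $h$. The uniqueness of the Reshetikhin-Turaev functor now gives the result, with $j_\epsilon$ built from $J$ and the comparison of duals.
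\end{proof}

\subsection{Integrality}
Let $V$ be a semisimple module over a standard pair. Let $\Gamma\subset\C$ be the group generated by the numbers $(\mu,\nu)$, where $\mu$ and $\nu$ are roots of $\s$ or weights of $V$. It is free of finite rank. Distinct exponentials are linearly independent, so
$$\Lambda=\Z[q^\gamma:\gamma\in\Gamma]\subset\C[[h]]$$
is a ring of Laurent polynomials over $\Z$.

\begin{prop}\label{P:int}
For every link $L$ we have $Q_{\s,V}(L)\in\Lambda$. For every (1,1)-tangle $T$ and every simple summand $M$ of $V$, the map $F_{\s,V}(T)$ acts on $M[[h]]$ by an element of $\Lambda$.
\end{prop}
\begin{proof}
Decompose $V$ into simple modules $M$ with highest weight vectors $v_M$. Let $V_\Lambda$ be the $\Lambda$-span of the vectors $F_{i_1}\cdots F_{i_k}v_M$. It is finitely generated, it spans $V((h))$ over $\C((h))$, and by \eqref{E:DJ} it is stable under the $hE_i$.

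Below the highest weight, the $E_i$ have no common kernel in $M((h))$, since this is true modulo $h$. Applying $(hE_i)_i$ and using induction on the weight, we see that $\Lambda$-independent vectors of $V_\Lambda$ are independent over $\C((h))$. Thus $V_\Lambda$ has rank $\dim V$.

Let $c$ be the braiding. If $v_M$ has weight $\lambda$ and $v'$ has weight $\mu$, then $c(v_M\otimes v')=\pm q^{(\lambda,\mu)}v'\otimes v_M$. Moreover
$$c(F_iv\otimes v')=\Delta(F_i)\,c(v\otimes v')\mp c(K_i^{-1}v\otimes F_iv').$$
By induction on the first factor, $c$ preserves the span of $V_\Lambda\otimes V_\Lambda$. So do $q^{\pm t_\h}$, hence so does the nilpotent operator $\Theta$, and hence so does $c^{-1}$.

Let $\mathfrak p$ be a prime of height one in $\Lambda$. The localization of $V_\Lambda$ at $\mathfrak p$ is free over the discrete valuation ring $\Lambda_{\mathfrak p}$. It has a basis of homogeneous weight vectors adapted to the summands, and this is also a basis of $V((h))$. In this basis the braiding, the twist, the pivotal element and their inverses have entries in $\Lambda_{\mathfrak p}$.

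Every link is the closure of a framed braid, and every (1,1)-tangle is a partial closure of one. So $Q_{\s,V}(L)$ and the entries of $F_{\s,V}(T)$ lie in $\Lambda_{\mathfrak p}$. By naturality $F_{\s,V}(T)$ preserves each highest weight module $M[[h]]$, and therefore acts on it by a scalar. The result follows because $\Lambda=\bigcap_{\mathfrak p}\Lambda_{\mathfrak p}$.
\end{proof}

\section{Weight systems arising from arbitrary Lie superalgebras}

The aim of this section is to show that every four-term tensor with a closed orbit comes from a standard pair.

\subsection{Metric Lie superalgebras with reductive even part}
The structure of the superalgebras in the next proposition was studied by Benayadi \cite{Be}; see also \cite{Se}. We give a direct proof, because we have to keep track of the tensor and of the modules.

\begin{prop}\label{P:structure}
Let $\fk$ be a Lie superalgebra with a metric $B$, and let $\sigma$ be the inverse tensor. Suppose that $\fk_{\bar0}$ is reductive and that $\fk_{\bar1}$ is a semisimple $\fk_{\bar0}$-module. Then there are a standard pair $(\s,t)$ and a structure of simple $\s$-module on every simple $\fk$-module, such that $t$ and $\sigma$ act in the same way on the tensor product of any two of them.
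\end{prop}

\begin{proof}
Write $\fk_{\bar0}=\fz\oplus\fl$, with $\fz$ the center and $\fl$ semisimple. The center and the simple ideals of $\fl$ are mutually orthogonal. The bracket of odd elements is determined by
\begin{equation}\label{E:moment}
B(x,[u,v])=B([x,u],v),\qquad x\in\fk_{\bar0},\quad u,v\in\fk_{\bar1}.
\end{equation}
So orthogonal submodules of $\fk_{\bar1}$ commute. Also, if $F$ is a submodule of a non-degenerate submodule $E$, then $[F,E]$ is the orthogonal complement of the annihilator of $F$.

\emph{Step 1: decomposition.} Write $\fk_{\bar1}$ as an orthogonal sum of minimal non-degenerate submodules $E_j$. If $E_j$ is not simple, then all its simple submodules are isotropic, and $E_j=U_j\oplus U_j'$ with $U_j$ and $U_j'$ simple, isotropic and dual to each other. In this case let $\chi_j$ be the character of $\fz$ on $U_j$. If $E_j$ is simple, then it is self-dual, so $\fz$ acts on it by zero, and we put $\chi_j=0$.

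Define $z_j\in\fz$ by $B(z_j,\cdot)=\chi_j$. Let $\fl_j$ be the sum of the simple ideals of $\fl$ which act non-trivially on $E_j$. Then $[E_j,E_j]=\fl_j\oplus\C z_j$, and the ideals $\fk_j=[E_j,E_j]\oplus E_j$ commute with each other. Hence
\begin{equation}\label{E:orth}
\fl_i\cap\fl_j=0,\qquad B(z_i,z_j)=\chi_j(z_i)=0\qquad(i\neq j).
\end{equation}
Call $j$ \emph{trivial} if $[E_j,E_j]=0$. Then $E_j$ is central and its elements square to zero, so it acts by zero on every simple $\fk$-module. Call a non-trivial index \emph{regular} if $E_j$ is simple or $B(z_j,z_j)\neq0$, and \emph{singular} otherwise.

\emph{Step 2: the simple pieces.} Let $\bar\fk_j$ be the quotient of $\fk_j$ by the radical of $B|_{\fk_j}$. This radical is $\C z_j$ for singular $j$ and zero otherwise. Suppose that the even part of $\bar\fk_j$ is not zero. We claim that $\bar\fk_j$ is simple.

The modules $U_j$ and $U_j'$, or $E_j$ itself if it is simple, are simple and faithful over this even part. So a non-zero ideal meets $E_j$ in a non-zero faithful submodule $F$. By \eqref{E:moment} for $\bar\fk_j$, the bracket $[F,E_j]$ is the whole even part. The ideal then contains $E_j$ as well, and the claim follows.

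By Kac's classification \cite{K}, a simple Lie superalgebra with a metric and with reductive even part is of type A-G. Among these, the $\psl(n|n)$ with $n\geq2$ are exactly the ones with semisimple even part and reducible odd part. So for regular $j$ the ideal $\fk_j$ is of type A-G and is not $\psl(n|n)$. For singular $j$, either $\bar\fk_j\cong\psl(n_j|n_j)$ with $n_j\geq2$, or $\fl_j=0$ and $\dim U_j=1$. In the second case we put $n_j=1$.

\emph{Step 3: the standard pair.} For singular $j$, let $\delta_j$ be the derivation of $\fk$ which is $1$ on $U_j$, is $-1$ on $U_j'$, and is zero on $\fk_{\bar0}$ and on the other $E_i$. Let $\tilde\fk$ be the semidirect sum of $\fk$ with the abelian Lie algebra which has the $\delta_j$ as a basis.

Fix a singular $j$ and put $n=n_j$. By Step 2 we can identify $\fl_j$, $U_j$ and $U_j'$ with $\fsl(n)\oplus\fsl(n)$ and the upper and lower odd blocks of $\gl(n|n)$, so that the actions agree and $B$ becomes $b\str$ for some $b\neq0$. The elements $d=\frac12\diag(1_n,-1_n)$ and $e=1_{2n}/(bn)$ are isotropic and pair to $1$. Let $u\in U_j$ and $u'\in U_j'$. By \eqref{E:moment}, the $\fl_j$-components of $[u,u']$ in $\fk$ and in $\gl(n|n)$ agree. The remaining components are $B(u,u')z_j$ and $B(u,u')e$. So the identification extends to a homomorphism
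$$\psi:\gl(n|n)\to\tilde\fk,\qquad \psi(e)=z_j,\quad\psi(d)=\delta_j .$$

Let $\fl'$ be the sum of the simple ideals of $\fl$ which lie in no $\fl_j$. Let $\fa\subset\fz$ be the orthogonal complement of the $z_j$ with $j$ regular. By \eqref{E:orth} it is non-degenerate and contains the $z_j$ with $j$ singular. Put
$$\s=\fa\oplus\fl'\oplus\bigoplus_{j\text{ regular}}\fk_j\oplus\bigoplus_{j\text{ singular}}\gl(n_j|n_j),$$
and let $t$ be inverse to the orthogonal sum of the metrics above. This is a standard pair.

Extend $\psi$ by the inclusions on $\fl'$ and on the regular $\fk_j$, and by
$$\psi(a)=a-\sum_{j\text{ singular}}\chi_j(a)\delta_j\qquad(a\in\fa).$$
The last element is central in $\tilde\fk$, so $\psi:\s\to\tilde\fk$ is a homomorphism. Since $B(z_i,z_j)=0$ for all singular $i$ and $j$, we have
$$(\psi\otimes\psi)(t_\fa)=t_\fa-\sum_{j\text{ singular}}(z_j\otimes\delta_j+\delta_j\otimes z_j).$$
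The sum cancels the images of the terms $e\otimes d+d\otimes e$ of $t$. Therefore $(\psi\otimes\psi)(t)$ differs from $\sigma$ only by terms in $E_j\otimes E_j$ with $j$ trivial. Also, $\psi(\s)$ and the trivial $E_j$ span $\tilde\fk$. It remains to extend every simple $\fk$-module to $\tilde\fk$.

\emph{Step 4: the modules.} Let $\fu$ and $\fu'$ be the sums of the $U_j$ and of the $U_j'$ over singular $j$. They are odd and abelian. We have $\fk=\fu'\oplus\fk^0\oplus\fu$, where $\fk^0$ is the common kernel of the $\delta_j$.

Let $M$ be a simple $\fk$-module. The subspace annihilated by $\fu$ is non-zero and $\fk^0$-stable. Choose a simple $\fk^0$-submodule $M_0$ of it. Then $M$ is a quotient of the induced module $N=U(\fu')\otimes M_0$. A submodule of $N$ which is not contained in $\fu'N$ maps onto $N/\fu'N=M_0$. Since $\fu'$ acts nilpotently, such a submodule is all of $N$. So $N$ has a unique maximal submodule.

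The torus generated by the $\delta_j$ acts on $N$ through the factor $U(\fu')$, compatibly with its action on $\fk$. It must preserve the maximal submodule, and so it acts on $M$. Differentiating this action gives the required extension.
\end{proof}

\subsection{Four-term tensors with closed orbit}

\begin{theorem}\label{T:closed}
Let $\sigma$ be a four-term tensor on $V$ whose $GL(V)$-orbit is closed. Then $V$ has a structure of semisimple module over a standard pair $(\s,t)$ such that $\sigma=t_V$.
\end{theorem}
\begin{proof}
Let $\fk\subset\fn$ be the support and the stabilizer of $\sigma$. By Theorem \ref{T:GIT}(2), $\fn_{\bar0}$ is the Lie algebra of a reductive subgroup of $GL(V)$. By Lemma \ref{L:support}, $\fk_{\bar0}$ is an ideal of $\fn_{\bar0}$. So $\fk_{\bar0}$ is reductive, and its center consists of diagonalizable matrices. Hence $\fk_{\bar1}$ is a semisimple $\fk_{\bar0}$-module, and Proposition \ref{P:structure} applies to $(\fk,\sigma)$.

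Choose a composition series of the $\fk$-module $V$ and split it as a filtration of superspaces. This identifies $V$ with the sum $V'$ of its composition factors. Conjugating the representation $V$ by the one-parameter subgroup of this splitting, we obtain $V'$ in the limit. Hence $\sigma_{V'}$ lies in the closure of the orbit of $\sigma$, and so it lies in that orbit. By Proposition \ref{P:structure}, $V'$ is a semisimple module over a standard pair with $t_{V'}=\sigma_{V'}$. Now transport this structure by an element of $GL(V)$ which takes $\sigma_{V'}$ to $\sigma$.
\end{proof}

\section{The Kontsevich integral and invariants arising from arbitrary Lie superalgebras}

We can now prove the main result and draw its first consequences.

\subsection{Main Theorem}
A finite filtration of $V$ by subsuperspaces induces filtrations of all the $V^\epsilon$, and $\gr(V^\epsilon)=(\gr V)^\epsilon$.

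\begin{theorem}\label{T:main}
Let $(\g,t)$ be any Casimir pair and let $V$ be a finite dimensional $\g$-module. There are a finite filtration of the superspace $V$, a standard pair $(\s,t^\flat)$, and a structure of semisimple $\s$-module on $V^\flat=\gr V$, with the following properties.
\begin{enumerate}
\item For every tangle $T$ the map $(G_{\g,V}\circ Z)(T)$ preserves the filtrations, and the functor $\gr(G_{\g,V}\circ Z)$ is conjugate to $F_{\s,V^\flat}$.
\item We have
$$W_{\g,V}\circ Z=Q_{\s,V^\flat}:\{\text{framed links}\}\to\C[[h]].$$
\item Suppose that every even $\g$-endomorphism of $V$ is a scalar. Then $F_{\s,V^\flat}$ takes scalar values $\widehat Q_{\s,V^\flat}$ on (1,1)-tangles, and
$$\widehat W_{\g,V}\circ Z=\widehat Q_{\s,V^\flat}:\{\text{framed (1,1)-tangles}\}\to\C[[h]].$$
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\tau=t_V$. By Theorem \ref{T:GIT}(1) there is $\lambda:\C^\times\to GL(V)$ such that $\sigma=\lim_{s\to0}\lambda(s)\tau$ exists and has a closed orbit. Equation \eqref{E:4T} is a closed condition, so $\sigma$ is a four-term tensor.

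Let $V_i$ be the subspace on which $\lambda(s)=s^i$. Filter $V$ by the subspaces $\bigoplus_{j\geq i}V_j$, and identify $\gr V$ with $V$. By Theorem \ref{T:closed}, $\gr V$ is a semisimple module $V^\flat$ over a standard pair whose tensor acts as $\sigma$.

For every chord diagram $D$ on a tangle, equivariance and continuity give
$$\lim_{s\to0}\lambda(s)\,G_\tau(D)\,\lambda(s)^{-1}=\lim_{s\to0}G_{\lambda(s)\tau}(D)=G_\sigma(D).$$
The existence of the limit says that $G_\tau(D)$ preserves the filtrations, and the limit is $\gr G_\tau(D)$. Thus $\gr(G_{\g,V}\circ Z)=G_{\s,V^\flat}\circ Z$, and (1) follows from Proposition \ref{P:standard}.

The associated graded of a scalar map is the same scalar, and conjugate functors agree on links and (1,1)-tangles. This gives (2) and (3).
\end{proof}

\begin{remark}
(1) On braids, $G_{\g,V}\circ Z$ is the monodromy of the Knizhnik-Zamolodchikov equations of $(\g,t,V)$. So part (1) contains a Drinfeld-Kohno theorem, up to associated graded, for every Casimir pair.

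(2) The theorem also holds for tangles whose components are colored by several modules $V_1,\dots,V_k$. In the proof one replaces $\gl(V)$ by $\bigoplus\gl(V_i)$ and $GL(V)$ by $\prod GL(V_i)$.

(3) By Lemma \ref{L:support}, the theorem applies to every four-term tensor.
\end{remark}

\subsection{Two consequences}
Theorem \ref{T:main} and Proposition \ref{P:int} give the following.

\begin{corollary}\label{C:int}
For every Casimir pair $(\g,t)$ and every $\g$-module $V$ there are $\gamma_1,\dots,\gamma_k\in\C$ such that
$$(W_{\g,V}\circ Z)(L)\in\Z[e^{\pm\gamma_1h/2},\dots,e^{\pm\gamma_kh/2}]$$
for all framed links $L$. In case (3) of Theorem \ref{T:main}, the same holds for $(\widehat W_{\g,V}\circ Z)(T)$. In particular, these power series are entire functions of $h$.
\end{corollary}

For closed links the list of summands can be shortened. We use the homology functor of Duflo and Serganova \cite{DS}.

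\begin{corollary}\label{C:closed}
For every Casimir pair $(\g,t)$ and every $\g$-module $V$ we have $W_{\g,V}\circ Z=Q_{\s,V'}$ on framed links, for a standard pair in which each $\s_k$ is a simple Lie algebra or $\osp(1|2n)$, and a semisimple $\s$-module $V'$ with $\dim V'\leq\dim V$.
\end{corollary}
\begin{proof}
Among the four-term tensors $\sigma$ with $W_\sigma=W_{\g,V}$, choose one on a superspace $V'$ of least total dimension. As in the proof of Theorem \ref{T:main}, we may assume that it comes from a semisimple module over a standard pair.

Let $x\in\s$ be odd with $[x,x]=0$. Then $V'$ is a $\Z_2$-graded complex with differential $x$, and $\sigma$ is a map of complexes. Homology is a symmetric tensor functor. So $\sigma$ induces a four-term tensor on $\ker x/\operatorname{im}x$ with the same values on closed diagrams. By minimality, $x$ acts by zero on $V'$.

If $\s_k$ is neither a Lie algebra nor $\osp(1|2n)$, then its isotropic odd root vectors generate the ideal $[\s_k,\s_k]$, which therefore acts by zero. Each term of $t_k$ has a factor in this ideal. So $t_k$ acts by zero, and $\s_k$ can be dropped. Now apply Proposition \ref{P:standard}.
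\end{proof}

\section{Invariants arising from arbitrary $R$-matrices}\label{S:R}

In this section we start from construction (1) of the introduction, with no Lie superalgebra given.

\subsection{Quasiclassical $R$-matrices}
A \emph{quasiclassical $R$-matrix} on $V$ is an even element $R\in\End(V\otimes V)[[h]]$ such that $R\equiv1\bmod h$ and $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$. Let $F_R$ be the strict tensor functor on $\rib$ which sends $\epsilon$ to $V^\epsilon[[h]]$, the duality of $(+)$ to the usual evaluation and coevaluation, the positive crossing to $R$ followed by the flip, and the twist to a map congruent to $1$ modulo $h$. There is at most one such functor, since the crossing and the duality determine the other crossings and the square of the twist. Its existence is part of Proposition \ref{P:deq}. We write $Q_R$ for its restriction to links.

A \emph{classical $r$-matrix} is an even solution of
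\begin{equation}\label{E:CYBE}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0 .
\end{equation}

\begin{lemma}\label{L:legs}
If $r\in\gl(V)^{\otimes2}$ is a classical $r$-matrix, then $\tau=r+r_{21}$ is a four-term tensor, and $r\in\fn\otimes\fn$, where $\fn$ is the stabilizer of $\tau$.
\end{lemma}
\begin{proof}
Adding \eqref{E:CYBE} to its image under the transposition $(23)$ gives $[r_{12}+r_{13},\tau_{23}]=0$. The transposition $(12)$ gives $[\tau_{12},r_{13}+r_{23}]=0$ in the same way, once \eqref{E:CYBE} is written in the equivalent form
$$[r_{12},r_{13}+r_{23}]+[r_{13},r_{23}]=0.$$
So $r\in\fn\otimes\fn$. Then $\tau\in\fn\otimes\fn$, which is \eqref{E:4T}.
\end{proof}

We use the following theorem. Both parts are proved by universal formulas, that is, at the level of props, so they hold for superspaces.

\begin{theorem}\label{T:EK}
There is a universal series $J(r)=1+\frac12r+\cdots$, whose $m$th term is homogeneous of degree $m$ in $r$, with the following properties. Put $\mathsf R(r)=J(r)_{21}^{-1}e^{(r+r_{21})/2}J(r)$.
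\begin{enumerate}
\item {\rm\cite{EK1,EK2}} Let $(\g,t)$ be a Casimir pair over a field containing $\C$, and let $r\in\g\otimes\g$ be a classical $r$-matrix with $r+r_{21}=t$. Then $J(\hbar r)$ twists $A_{\g,t}$, with formal parameter $\hbar$, into a Hopf superalgebra with $R$-matrix $\mathsf R(\hbar r)$.
\item {\rm\cite{EE}} The map $r\mapsto\mathsf R(r)$ is a bijection from the classical $r$-matrices in $h\,\gl(V)^{\otimes2}[[h]]$ to the quasiclassical $R$-matrices on $V$.
\end{enumerate}
\end{theorem}

In terms of tangles this reads as follows.

\begin{prop}\label{P:deq}
Let $R=\mathsf R(r)$ be a quasiclassical $R$-matrix, and put $\tau=r+r_{21}\in h\,\gl(V)^{\otimes2}[[h]]$. Then $F_R$ exists and is conjugate to $\sum_mG_\tau\circ Z_m$.
\end{prop}
\begin{proof}
By Lemma \ref{L:legs}, Theorem \ref{T:EK}(1) applies to the stabilizer of $\tau$ over $\C((h))$. As in Proposition \ref{P:standard}, the Reshetikhin-Turaev functor of $V$ for the twisted algebra is conjugate to $\sum\hbar^mG_\tau\circ Z_m$. Both functors and the conjugating maps are built from $J(\hbar r)$, $\Phi$ and $\hbar\tau$. So in each of their matrices the coefficient of $\hbar^m$ is homogeneous of degree $m$ in the entries of $r$, and is therefore divisible by $h^m$. We may thus put $\hbar=1$.
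\end{proof}

\subsection{The link invariants of $R$}
Let $K$ be the field of Puiseux series in $h$, with its valuation normalized so that $h$ has valuation $1$. It is algebraically closed and has the cardinality of $\C$, so it is isomorphic to $\C$ as a field. By means of such an isomorphism we speak of standard pairs over $K$. By Proposition \ref{P:int}, their invariants are finite sums $\sum n_\gamma q^\gamma$ with $n_\gamma\in\Z$ and $\gamma\in K$.

\begin{theorem}\label{T:R}
Let $R$ be a quasiclassical $R$-matrix on $V$. There are a standard pair $(\s,t)$ over $K$ and a semisimple $\s$-module $V^\flat$, with the same even and odd dimensions as $V$, which have the following property. Let $L$ be a framed link and write $Q_{\s,V^\flat}(L)=\sum n_\gamma q^\gamma$. Then every $\gamma$ with $n_\gamma\neq0$ has valuation at least $1$, and
$$Q_R(L)=\sum n_\gamma e^{\gamma/2}.$$
If $T$ is a (1,1)-tangle and $F_R(T)$ is a scalar, then this scalar is obtained in the same way from the value of $F_{\s,V^\flat}(T)$ on any simple summand of $V^\flat$.
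\end{theorem}

\begin{proof}
Let $\tau$ be as in Proposition \ref{P:deq}, and apply Theorem \ref{T:main} to $\tau$ over $K$. The $Z_m(L)$ are rational, so they are not affected by the isomorphism $K\cong\C$. We obtain
$$\sum n_\gamma\gamma^m=2^m\,m!\;W_\tau(Z_m(L))\qquad(m\geq0).$$
The right side has valuation at least $m$. Suppose that $k$ exponents $\gamma$ occur. By inverting a Vandermonde matrix, we can write each $n_\gamma\gamma^m$ as a linear combination of the sums for $m,\dots,m+k-1$, with coefficients independent of $m$. Letting $m$ grow, we see that each $\gamma$ has valuation at least $1$. Now divide by $2^mm!$, sum over $m$, and use Proposition \ref{P:deq}.

For a (1,1)-tangle, replace $W_\tau(Z_m(L))$ by the scalar by which $\gr G_\tau(Z_m(T))$ acts on the chosen summand. This scalar is an eigenvalue of a matrix divisible by $h^m$, so it has valuation at least $m$. The filtration and the summand are defined over a finite, hence complete, extension of $\C((h))$. So the sum of these scalars is an eigenvalue of $F_R(T)$, and the argument is the same.
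\end{proof}

If only closed links are considered, one can use Corollary \ref{C:closed} in this proof. So $Q_R$ is always a specialization of a link polynomial built from an abelian Lie algebra, simple Lie algebras and copies of $\osp(1|2n)$.

\section{A tangle invariant which arises from no $R$-matrix}\label{S:example}

By Theorem \ref{T:main}, the link invariant $W_{\g,V}\circ Z$ always comes from a quasiclassical $R$-matrix on $V$. Here we show that the tangle invariant need not.

\begin{theorem}\label{T:example}
There are a nilpotent Lie algebra $\g$ with a metric and a finite dimensional $\g$-module $V$ such that $G_{\g,V}\circ Z$ is not conjugate to $F_R$ for any quasiclassical $R$-matrix $R$ on $V$.
\end{theorem}

\subsection{The Lie algebra}
Let $H$ be a vector space of dimension $N=p^2$, with $p$ sufficiently large, and let $X=H\oplus\C w$. Choose $\alpha=\xi_1\wedge\xi_2\neq0$ in $\bigwedge^2H^*$ and $\beta\in\bigwedge^3H^*$, and put
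$$\omega=\beta+w^*\wedge\alpha\in{\textstyle\bigwedge^3}X^*.$$
For generic $\beta$ the following two conditions hold.
\begin{enumerate}
\item[(a)] In every basis $(x_i)$ of $X$, at most $2N^2$ of the numbers $\omega(x_i,x_j,x_k)$ with $i<j<k$ are zero.
\item[(b)] For every non-zero $v\in H$, the 2-form $\beta(v,\cdot,\cdot)$ has rank greater than $40$.
\end{enumerate}
For (a), the forms $\omega$ fill an affine subspace of codimension $\binom N2$ in $\bigwedge^3X^*$. In a fixed basis, the vanishing of more than $2N^2$ given coefficients cuts out a subset of this subspace of codimension greater than $2N^2-\binom N2$. This exceeds $(N+1)^2$, the dimension of the variety of bases. For (b), fix $v$. The map $\beta\mapsto\beta(v,\cdot,\cdot)$ is onto $\bigwedge^2(H/\C v)^*$, where the forms of rank at most $40$ have codimension at least $\binom{N-1}2-40N>N$.

Let $\g=H\oplus\C w\oplus H^*$. Let $B$ be the symmetric form for which $H$ and $H^*$ are isotropic and dual to each other, and $w$ is a unit vector orthogonal to both. Pull $\omega$ back to $\g$, and define a bracket by $B([x,y],z)=\omega(x,y,z)$. Then $[x,y]\in\alpha(x,y)w+H^*$, so
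$$B([x,y],[x',y'])=\alpha(x,y)\alpha(x',y').$$
The Jacobi identity therefore follows from $\alpha\wedge\alpha=0$, and $B$ is a metric. Let $t$ be its inverse. By (b) the center of $\g$ is $H^*$. So the lower central series is
\begin{equation}\label{E:lcs}
\g\supset\C w\oplus H^*\supset\C\xi_1\oplus\C\xi_2\supset0 .
\end{equation}

\begin{lemma}\label{L:nor}
There is no classical $r$-matrix $r\in\g\otimes\g$ with $r+r_{21}=t$.
\end{lemma}
\begin{proof}
Suppose that $r=\sum a_i\otimes b_i$ is one. Put $r_+x=\sum B(a_i,x)b_i$ and $r_-x=-\sum B(b_i,x)a_i$. Then $r_-=r_+-1$, and the adjoint of $r_+$ is $1-r_+$. Pairing \eqref{E:CYBE} with $x\otimes y\otimes z$ gives
$$\omega(x,r_-y,r_-z)+\omega(r_+x,y,r_-z)+\omega(r_+x,r_+y,z)=0.$$
Since $r_+-r_-=1$, the sum telescopes, and we obtain
\begin{equation}\label{E:tele}
\omega(r_+x,r_+y,r_+z)=\omega(r_-x,r_-y,r_-z).
\end{equation}

Denote the generalized eigenspace of $r_+$ with eigenvalue $\lambda$ by $\g_a$, where the \emph{label} $a=\lambda/(\lambda-1)$ lies in $\mathbb P^1\setminus\{1\}$. The metric pairs $\g_a$ with $\g_{1/a}$. Call a triple of labels \emph{admissible} if it contains both $0$ and $\infty$, or if its labels are finite with product $1$. By \eqref{E:tele}, $\omega$ vanishes on $\g_a\otimes\g_b\otimes\g_c$ unless $(a,b,c)$ is admissible. Indeed, otherwise $r_+^{\otimes3}-r_-^{\otimes3}$ is invertible on this space.

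Choose a basis of $X=\g/H^*$ consisting of images of vectors in the $\g_a$, and label it accordingly. We claim that all but at most $18$ of its vectors have the same label $\zeta$, and that $\zeta^3=1$.

The claim and admissibility are both symmetric under $a\mapsto1/a$. So we may assume that $m\geq N/2$ of the basis vectors have finite labels. Let $\zeta$ be the most frequent finite label, and suppose it occurs $k$ times. Any two of the $m$ vectors form an admissible triple with at most $k$ of the others. By (a),
$$\tfrac13\tbinom m2(m-2-k)\leq2N^2 .$$
Since $\binom m2\geq N^2/9$, we get $k\geq N/2-56$. For large $N$ we then have $\binom k3>2N^2$, so $(\zeta,\zeta,\zeta)$ is admissible and $\zeta^3=1$. No triple $(a,\zeta,\zeta)$ with $a\neq\zeta$ is admissible. Hence $(N+1-k)\binom k2\leq2N^2$, and since $\binom k2\geq N^2/9$ the claim follows.

Let $x\in\g_a$ with $a\neq\zeta$, and let $v$ be its component in $H$. The 2-form $\omega(x,\cdot,\cdot)$ vanishes on a subspace of $X$ of codimension at most $18$, so its rank is at most $36$. Its restriction to $H$ is $\beta(v,\cdot,\cdot)$ plus a multiple of $\alpha$. By (b), $v=0$. Thus $\g_a\subset\C w\oplus H^*$ for all $a\neq\zeta$, and $\g_\zeta$ projects onto $H$.

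Since $\dim\g$ is odd, the non-degenerate subspace $\g_{-1}$ is not zero. It therefore contains a vector $x\in w+H^*$. Then $\omega(x,\g_\zeta,\g_\zeta)=\alpha(H,H)\neq0$. But $(-1,\zeta,\zeta)$ is not admissible, a contradiction.
\end{proof}

In particular, the hypothesis of \cite[Theorem 5.6]{G2} fails for $(\g,t)$.

\subsection{The module}
An $r$-matrix in $\gl(V)^{\otimes2}$ need not lie in $\g\otimes\g$, so we need a module for which the stabilizer of $t_V$ is small.

Let $U=U(\g)$, with augmentation ideal $\fm$. Let $u$ be a $p\times p$ matrix whose entries form a basis of $H$. Let $M$ be the $U$-module generated by a column $e=(e_1,\dots,e_p)^{\mathsf T}$, subject to the relations $ue=0$ and $\fm^4M=0$. Let $\chi_1,\dots,\chi_N$ be a basis of $(\g/[\g,\g])^*$, and put
$$V=M\oplus\C_{\chi_1}\oplus\dots\oplus\C_{\chi_N}.$$

\begin{lemma}\label{L:retract}
The module $V$ is faithful, and the stabilizer $\fn$ of $t_V$ admits a homomorphism $\fn\to\g$ which is the identity on $\g$.
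\end{lemma}
\begin{proof}
By the PBW theorem, the associated graded of $U$ for the $\fm$-adic filtration is $U(\bar\g)$, where $\bar\g$ is the graded Lie algebra of \eqref{E:lcs}. Since $\det u\neq0$ in $S(\bar\g)$, right multiplication by $u$ on row vectors over $U(\bar\g)$ is injective and raises the PBW degree by exactly one.

Suppose that $xe_1=0$ with $0\neq x\in\g$. Then $(x,0,\dots,0)\equiv au\bmod\fm^4$ for some row $a$. Taking leading terms gives $(\bar x,0,\dots,0)=\bar au$. By PBW degree, $\bar a$ is constant. The second entry then gives $\bar a=0$, which is impossible. So $V$ is faithful, and we identify $\g$ with the support of $t_V$.

Let $y\in\fn$. By Lemma \ref{L:support} it induces a derivation $\delta$ of $\g$, and $\delta$ is skew for $B$. The connected group $\exp(\C y)$ permutes the finitely many generalized weights of $\g$ on $V$, so it fixes each of them. Hence $y$ preserves the summands of $V$, and $\delta\g\subset[\g,\g]\subset\fm^2$. Write $ye=Ye$, with $Y$ a matrix over $U$. Applying $y$ to $ue=0$ gives a matrix $A$ over $U$ with
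\begin{equation}\label{E:lift}
\delta(u)+uY\equiv Au\mod\fm^4 .
\end{equation}

The constant terms satisfy $uY_0=A_0u$, so $Y_0=A_0$ is a scalar. Subtract this scalar from $y$. The linear terms then satisfy $uY_1=A_1u$ in $S(H)=U/U[\g,\g]$. So $Y_1$ defines an endomorphism of degree one of the $S(H)$-module with generators $e$ and relations $ue=0$. This module has projective dimension one, and so it is torsion free over the normal domain $S(H)/(\det u)$. It has rank one, so all its endomorphisms are multiplications by elements of that domain. Hence $Y_1=v\cdot1+Cu$, with $v\in H$ and $C$ constant.

Replacing $Y$ by $Y-Cu$ does not change $y$. After subtracting $v$ from $y$, we may therefore assume that $Y\equiv0\bmod\fm^2$. Now \eqref{E:lift} gives first $A\equiv0\bmod\fm^2$, and then $\delta(u)\equiv0\bmod\fm^3$. Since $H$ generates $\g$, the image of $\delta$ lies in $\C\xi_1\oplus\C\xi_2$. A skew map with such an image is a multiple of $\operatorname{ad}w$. After subtracting a multiple of $w\in\fm^2$, the operator $y$ commutes with $\g$ and maps $M$ into $\fm^2M$.

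We have shown that $\fn=\g+\fc$, where $\fc$ consists of the $\g$-endomorphisms of $V$ whose restriction to $M$ is a scalar plus a map into $\fm^2M$. Since $\fm^4M=0$, these endomorphisms commute with each other. So $\fc$ is central in $\fn$. Any complement of $\g\cap\fc$ in $\fc$ is then an ideal of $\fn$ complementary to $\g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:example}]
Suppose that $G_{\g,V}\circ Z$ is conjugate to $F_R$, and write $R=1+hr+\cdots$. The terms of order $h^2$ in the Yang-Baxter equation say that $r$ is a classical $r$-matrix. Modulo $h^2$, the two functors send the square of the positive crossing to $1+ht_V$ and to $1+h(r+r_{21})$. So $r+r_{21}=t_V$. By Lemma \ref{L:legs}, $r\in\fn\otimes\fn$. The homomorphism of Lemma \ref{L:retract} takes $r$ to a classical $r$-matrix $r'\in\g\otimes\g$ with $r'+r'_{21}=t$. This contradicts Lemma \ref{L:nor}.
\end{proof}

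\end{document}
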